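\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\mH}{\mathcal H}
\newcommand{\mS}{\mathcal S}
\newcommand{\bx}{\partial\Omega}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ulim}{\lim\nolimits_\omega}
\newcommand{\wlim}{\operatorname{w-lim}_\omega}

\begin{document}
\title{\Large\bf A short proof of the existence of $p$-harmonic mappings
between metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Guo, Huang, Wang and Xu on the
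solvability of the Dirichlet problem for Sobolev maps between singular metric
spaces. The minimizer is read off from weak limits of real-valued distance
functions, so no compactness theorem for metric valued maps is needed. The
proof also covers the endpoint exponent and does not assume a global
Poincar\'e inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded domain and $1<p<\infty$. In variational
form, the Dirichlet problem for $p$-harmonic mappings consists in minimizing
$\int_\Omega|\nabla u|^p\,dx$ among maps with given boundary values. For maps
into $\R^m$ it is solved by weak compactness: a weak limit of a minimizing
sequence keeps the boundary values and does not gain energy. The same method
works for real-valued functions on metric measure spaces \cite{Sh}.

A metric target has no weak topology, and the direct method then usually rests
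on a theorem of Rellich--Kondrachov type, together with a theory of traces such
as that of Korevaar and Schoen \cite{KS}. Guo and Wenger \cite{GW} carried this
out for Euclidean Lipschitz domains and a large class of targets that need not
be locally compact. Guo, Huang, Wang and Xu \cite{GHWX} extended their result
to domains in metric measure spaces. The purpose of this paper is to show that
weak compactness in the scalar space $L^p$ is enough for this theorem as well.

Throughout, $(X,d,\mu)$ is a complete metric measure space, $\Omega\subset X$
is a bounded domain, $\mH$ is a $\sigma$-finite Borel regular measure on $\bx$,
and $(Y,d)$ is a complete metric space. Balls are always taken inside $\Omega$:
\[
B(x,r):=\{x'\in\Omega: d(x,x')<r\},\qquad x\in\overline\Omega,\ r>0 .
\]
The next three definitions are those of \cite{GHWX}; the third goes back to
\cite{GW}. The remaining terminology is recalled in Section~\ref{sec:prelim}.

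\begin{defn}\label{def:trace}
A measurable map $u\colon\Omega\to Y$ has \emph{trace} $Tu(z)\in Y$ at
$z\in\bx$ if
\[
\lim_{r\to0}\fint_{B(z,r)}d(u,Tu(z))\,d\mu=0 .
\]
It \emph{has a trace} if $Tu(z)$ exists for $\mH$-a.e.\ $z$. Equalities between
traces are meant $\mH$-a.e.
\end{defn}

\begin{defn}\label{def:adm}
Let $1<p<\infty$ and $0<\theta<p$. The domain $\Omega$ is \emph{weakly
$(p,\theta)$-admissible} if there are $C,\lambda\ge1$ such that, for all $r>0$,
\begin{align}
0<\mu(B(x,2r))&\le C\mu(B(x,r))<\infty, && x\in\overline\Omega,\label{D}\\
\mH(\{z'\in\bx:d(z,z')<r\})&\le Cr^{-\theta}\mu(B(z,r)), && z\in\bx,\label{H}\\
\fint_{B(x,r)}|f-f_{B(x,r)}|\,d\mu
&\le Cr\Big(\fint_{B(x,\lambda r)}g^p\,d\mu\Big)^{1/p}, && x\in\Omega.\label{P}
\end{align}
In \eqref{P}, $f$ is any locally integrable real-valued function, $g$ is any
upper gradient of $f$, and $f_B$ is the mean of $f$ over $B$.
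\end{defn}

\begin{defn}
The space $Y$ is \emph{$1$-complemented in some ultra-completion} if there are a
non-principal ultrafilter $\omega$ on $\N$ and a $1$-Lipschitz retraction
$P\colon Y_\omega\to Y$.
\end{defn}

Proper metric spaces, Hadamard spaces and dual Banach spaces are examples
\cite[Proposition~2.1]{GW}. We prove the following.

\begin{thm}\label{thm:main}
Let $\Omega$ be weakly $(p,\theta)$-admissible and let $Y$ be $1$-complemented
in some ultra-completion. Then every $\phi\in N^{1,p}(\Omega,Y)$ has a trace,
and there is $u\in N^{1,p}(\Omega,Y)$ such that $Tu=T\phi$ and
\[
E^p(u)=\inf\{E^p(v): v\in N^{1,p}(\Omega,Y),\ Tv=T\phi\}.
\]
\end{thm}

In \cite[Theorem~1.4]{GHWX} the domain is assumed to be weakly
$(q,\theta)$-admissible for some $q<p$, and also to support a global Poincar\'e
inequality for functions with zero trace. By H\"older's inequality such a domain
is weakly $(p,\theta)$-admissible. Thus Theorem~\ref{thm:main} contains that
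result, allows $q=p$, and omits the global hypothesis.

Let us compare the proofs. In \cite{GW,GHWX} the maps of a minimizing sequence
$(u_k)$ are truncated to Lipschitz maps into an injective space. A variant of
Gromov's compactness theorem places a subsequence in a common auxiliary space,
where it converges in $L^p$. One then proves that the traces converge, transfers
the limit to $Y_\omega$, and applies $P$. More recently, Ikonen and Wenger
\cite{IW} constructed ultralimits of Sobolev maps on Euclidean Lipschitz domains
without passing to subsequences. They also use Lipschitz approximation in larger
targets, and they control energy and traces through an embedding theorem of
Gromov type. Cakovi\'c and Soultanis \cite{CS} constructed ultralimits of
Haj\l asz--Sobolev maps on varying metric measure spaces, with bounds on
Haj\l asz gradients. These works establish many properties of the limit that the
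Dirichlet problem does not require.

We keep from \cite{GW} the idea of applying $P$ to an ultralimit, but apply it
only to sequences of \emph{points}. A bounded sequence $a=(a_k)$ in $Y$ gives a
point $\bar a=P([a])$ of $Y$ and a real-valued function $\delta_a$, the weak
$\omega$-limit of $d(u_k,a_k)$ in $L^p(\Omega)$. The Poincar\'e inequality shows
that $\inf_a\delta_a=0$ a.e.\ for a suitable countable family of sequences.
Hence the closed balls with centers $\bar a$ and radii $\delta_a(x)$ have exactly
one common point, and this point is $u(x)$. The energy and the boundary values of
$u$ are controlled by convex conditions on real-valued functions, which pass to
weak limits. There is no Lipschitz truncation, auxiliary target, maximal
function or subsequence, and strong convergence is never proved.

Several ingredients are classical. The study of metric valued maps through their
distance functions is due to Ambrosio \cite{Am} and Reshetnyak \cite{Re}, and
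the description of a point by its distances to other points is familiar from
Kat\v etov \cite{Ka}. Comparing traces by means of $d(u,\phi)$ goes back to
\cite{KS}. The estimates of Section~\ref{sec:trace} are versions of the
telescoping arguments in \cite{HK,Ma,GHWX}, and we prove them in full. The
contribution of this paper is the construction in Proposition~\ref{prop:limit}.

Section~\ref{sec:prelim} lists the standard facts that we use.
Section~\ref{sec:trace} treats traces, and Section~\ref{sec:dirichlet} contains
the construction and the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

From now on $\Omega$ is weakly $(p,\theta)$-admissible, and
$\alpha:=1-\theta/p>0$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega,\mu)$.
Constants $C$ depend only on $p$, $\theta$, $\Omega$, $\mu$ and $\mH$. By
\eqref{D} and \eqref{H}, the measures $\mu(\Omega)$ and $\mH(\bx)$ are finite and
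$\Omega$ is totally bounded.

\subsection{Sobolev maps and upper gradients}

Fix $y_0\in Y$. The space $L^p(\Omega,Y)$ consists of the measurable,
essentially separably valued maps $v$ with $d(v,y_0)\in L^p(\Omega)$. Lebesgue's
differentiation theorem for doubling measures \cite[Section~3.4]{HKST}, applied
to $d(v,y)$ for countably many $y$, gives for such maps
\begin{equation}\label{leb}
\lim_{r\to0}\fint_{B(x,r)}d(v,v(x))\,d\mu=0\qquad\text{for a.e. }x\in\Omega .
\end{equation}

A Borel function $g\ge0$ is an \emph{upper gradient} of $v$ if
$d(v(x),v(x'))\le\int_\gamma g\,ds$ for every rectifiable curve $\gamma$ in
$\Omega$, where $x,x'$ are the endpoints of $\gamma$. It is a \emph{$p$-weak
upper gradient} if this holds for $p$-a.e.\ curve, that is, outside a family of
$p$-modulus zero. The space $N^{1,p}(\Omega,Y)$ consists of the maps
$v\in L^p(\Omega,Y)$ with a $p$-weak upper gradient in $L^p(\Omega)$. The a.e.\
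smallest one is denoted by $g_v$, and $E^p(v):=\|g_v\|_p^p$. By the triangle
inequality, $g_v+g_w$ is a $p$-weak upper gradient of $d(v,w)$.

We need three textbook facts about real-valued functions, valid in any metric
measure space; see \cite[Chapters~1 and~2]{BB} or \cite[Chapters~5--7]{HKST}.
\begin{itemize}
\item[(F1)] A $p$-weak upper gradient $g\in L^p$ of $f$ is an $L^p$-limit of upper
gradients of $f$. In particular, \eqref{P} holds for $g$.
\item[(F2)] Let $g\in L^p$ be a $p$-weak upper gradient of each of countably many
functions, and let $\mu(N)=0$. Then $p$-a.e.\ curve $\gamma$ has zero length in
$N$, satisfies $\int_\gamma g\,ds<\infty$, and satisfies the upper gradient
inequality for all these functions on all its subcurves.
\item[(F3)] If $f_j\to f$ and $g_j\to g$ in $L^p$, and $g_j$ is a $p$-weak upper
gradient of $f_j$, then $f$ has a real-valued representative for which every
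nonnegative Borel representative of $g$ is a $p$-weak upper gradient
\cite[Proposition~7.3.7]{HKST}.
\end{itemize}

\subsection{Ultra-completions and weak ultralimits}

Let $\omega$ be a non-principal ultrafilter on $\N$. The ultra-completion
$Y_\omega$ is the set of bounded sequences $a=(a_k)$ in $Y$ with the distance
$\ulim d(a_k,b_k)$, sequences at distance zero being identified. The class of $a$
is written $[a]$, and $Y$ is identified with the classes of constant sequences.

Closed balls of $L^p(\Omega)$ are weakly compact. So every bounded sequence
$(f_k)$ in $L^p(\Omega)$ has a weak ultralimit $f=\wlim f_k$, characterized by
\[
\int_\Omega f\psi\,d\mu=\ulim\int_\Omega f_k\psi\,d\mu
\qquad\text{for all }\psi\in L^{p/(p-1)}(\Omega).
\]
This operation is linear and preserves a.e.\ inequalities. If $L$ is a bounded
linear operator from $L^p(\Omega)$ to a normed space, then testing with a norming
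functional gives
\begin{equation}\label{lsc}
\|L(\wlim f_k)\|\le\ulim\|Lf_k\| .
\end{equation}
Finally, consider the pairs $(f,g)\in L^p\times L^p$ such that $g$ is a $p$-weak
upper gradient of a representative of $f$. They form a convex set, which is
closed by (F3) and therefore weakly closed. Thus:
\begin{itemize}
\item[(F4)] If $(f_k)$ and $(g_k)$ are bounded in $L^p$ and $g_k$ is a $p$-weak
upper gradient of $f_k$, then $\wlim g_k$ is a $p$-weak upper gradient of a
representative of $\wlim f_k$.
\end{itemize}

\section{Traces of metric valued Sobolev maps}\label{sec:trace}

For $x\in\overline\Omega$ and $r>0$, put $r_j=2^{-j}r$ and
\[
A_rf(x):=\fint_{B(x,r)}f\,d\mu,\qquad
I_rg(x):=\sum_{j\ge0}r_j\big(A_{3\lambda r_j}(g^p)(x)\big)^{1/p}.
\]
These are Borel functions of $x$, and $I_rg\le I_{2r}g$. If $f\ge0$, then by
\eqref{D} we have $A_rf(x)\to0$ as $r\to0$ as soon as $A_{2^{-j}}f(x)\to0$.

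\begin{lem}\label{lem:av}
For $f\in L^p(\Omega)$, $0\le g\in L^p(\Omega)$ and $r>0$,
\[
\|A_rf\|_{L^p(\mH)}\le Cr^{-\theta/p}\|f\|_p,\qquad
\|I_rg\|_p\le Cr\|g\|_p,\qquad
\|I_rg\|_{L^p(\mH)}\le Cr^\alpha\|g\|_p .
\]
\end{lem}

\begin{proof}
Let $(\nu,\sigma)$ be $(\mu|_\Omega,0)$ or $(\mH,\theta)$. For $x\in\Omega$ we
have $\nu(\{z:d(z,x)<r\})\le Cr^{-\sigma}\mu(B(x,r))$. Indeed, for $\nu=\mH$, if
this set contains a boundary point, apply \eqref{H} at that point with radius
$2r$, and then \eqref{D}. Also $\mu(B(x,r))\le C\mu(B(z,r))$ when $d(z,x)<r$.
Hence, for $F\ge0$, Tonelli's theorem gives
\[
\int A_rF\,d\nu
=\int_\Omega F(x)\int_{\{d(z,x)<r\}}\frac{d\nu(z)}{\mu(B(z,r))}\,d\mu(x)
\le Cr^{-\sigma}\int_\Omega F\,d\mu .
\]
The first estimate follows with $F=|f|^p$ and Jensen's inequality. With $F=g^p$
we get $\|I_rg\|_{L^p(\nu)}\le C\sum_jr_j^{1-\sigma/p}\|g\|_p$, which gives the
other two.
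\end{proof}

\begin{lem}\label{lem:tel}
Let $f\in L^p(\Omega)$ have the $p$-weak upper gradient $g\in L^p(\Omega)$. If
$x\in\overline\Omega$ and $A_sf(x)\to0$ as $s\to0$, then
$A_rf(x)\le CI_rg(x)$ for all $r>0$.
\end{lem}

\begin{proof}
Given $s>0$, pick $x'\in B(x,s)$ and let $B'=B(x',2s)$. Then
$B(x,s)\subset B'\subset B(x',2\lambda s)\subset B(x,3\lambda s)$, so \eqref{D}
and \eqref{P} yield
\[
|A_sf(x)-A_{s/2}f(x)|\le C\fint_{B'}|f-f_{B'}|\,d\mu
\le Cs\big(A_{3\lambda s}(g^p)(x)\big)^{1/p}.
\]
Sum over $s=r_j$, $j\ge0$.
\end{proof}

The next lemma says that a Sobolev map is nearly constant on small sets. It
gives both the existence of traces and the limit map of
Section~\ref{sec:dirichlet}.

\begin{lem}\label{lem:const}
Let $v\in N^{1,p}(\Omega,Y)$ and $r>0$. There is $h\ge0$ with
$\|h\|_p\le Cr\|g_v\|_p$ and the following property. For every Borel set
$Q\subset\Omega$ with $\mu(Q)>0$ and $\diam Q\le r$ there is $y\in Y$ such that
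\[
\int_Qd(v,y)\,d\mu\le\int_Qh\,d\mu .
\]
\end{lem}

\begin{proof}
Let $x,x'$ satisfy \eqref{leb} and $d(x,x')\le r$. Then
$B(x,r)\subset B(x',2r)\subset B(x,3r)$. Average the triangle inequality over
$B(x,r)$, and apply Lemma~\ref{lem:tel} to $d(v,v(x))$ and $d(v,v(x'))$:
\[
d(v(x),v(x'))\le\fint_{B(x,r)}d(v,v(x))\,d\mu+C\fint_{B(x',2r)}d(v,v(x'))\,d\mu
\le\frac{h(x)+h(x')}2,
\]
where $h$ is a constant multiple of $I_{2r}g_v$. Lemma~\ref{lem:av} bounds
$\|h\|_p$. Now choose $x'\in Q$ satisfying \eqref{leb} with
$h(x')\le\fint_Qh\,d\mu$, set $y=v(x')$, and integrate over $x\in Q$.
\end{proof}

\begin{prop}\label{prop:trace}
\begin{itemize}
\item[\rm(i)] Every $v\in N^{1,p}(\Omega,Y)$ has a trace.
\item[\rm(ii)] If $0\le f\in N^{1,p}(\Omega,\R)$ and $Tf=0$, then
$\|A_rf\|_{L^p(\mH)}\le Cr^\alpha\|g_f\|_p$ for all $r>0$. If moreover
$\mH(\bx)>0$, then $\|f\|_p\le C\|g_f\|_p$.
\item[\rm(iii)] If $0\le f\in L^p(\Omega)$ and
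$\|A_rf\|_{L^p(\mH)}=O(r^\alpha)$ as $r\to0$, then $Tf=0$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $h_j$ be given by Lemma~\ref{lem:const} for $r=2^{1-j}$, and put
$\varepsilon_j=A_{2^{-j}}h_j$. By Lemma~\ref{lem:av},
$\|\varepsilon_j\|_{L^p(\mH)}\le C2^{-j\alpha}\|g_v\|_p$, so
$\sum_j\varepsilon_j(z)<\infty$ for $\mH$-a.e.\ $z$. Fix such a $z$, let
$B_j=B(z,2^{-j})$, and choose $y_j\in Y$ with
$\fint_{B_j}d(v,y_j)\,d\mu\le\varepsilon_j(z)$. Averaging over $B_{j+1}$ gives
$d(y_j,y_{j+1})\le C\varepsilon_j(z)+\varepsilon_{j+1}(z)$. So $(y_j)$ converges
to some $y\in Y$, and $\fint_{B_j}d(v,y)\,d\mu\to0$. Thus $Tv(z)=y$.

(ii) The first estimate follows from Lemmas~\ref{lem:tel} and~\ref{lem:av}. For
$R=1+\diam\Omega$ we have $A_Rf\equiv f_\Omega$, so it gives
$\mH(\bx)^{1/p}f_\Omega\le C\|g_f\|_p$. By \eqref{leb} and Lemma~\ref{lem:tel},
applied to $|f-f(x)|$, we have $f(x)\le f_\Omega+CI_Rg_f(x)$ for a.e.\ $x$. Take
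$L^p$-norms.

(iii) The series $\sum_jA_{2^{-j}}f$ converges in $L^p(\mH)$, so its terms tend
to zero $\mH$-a.e.
\end{proof}

\section{Solution of the Dirichlet problem}\label{sec:dirichlet}

Fix $\omega$ and a $1$-Lipschitz retraction $P\colon Y_\omega\to Y$. For a bounded
sequence $a=(a_k)$ in $Y$ write $\bar a:=P([a])$. Then
$d(\bar a,\bar b)\le\ulim d(a_k,b_k)$, and $\bar a=y$ if $a_k=y$ for all $k$.

\subsection{Weak limits of distance functions}

\begin{prop}\label{prop:limit}
Let $u_k\in N^{1,p}(\Omega,Y)$ satisfy
$M:=\sup_k\big(\|d(u_k,y_0)\|_p+\|g_{u_k}\|_p\big)<\infty$. Then there is
$u\in N^{1,p}(\Omega,Y)$ such that, for every $\phi\in L^p(\Omega,Y)$,
\[
g_u\le\wlim g_{u_k}\qquad\text{and}\qquad d(u,\phi)\le\wlim d(u_k,\phi)
\qquad\text{a.e.\ in }\Omega .
\]
\end{prop}

\begin{proof}
Let $g$ be a nonnegative Borel representative of $\wlim g_{u_k}$. For each
bounded sequence $a$ in $Y$ set
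\[
\delta_a:=\wlim d(u_k,a_k).
\]
By (F4) we can choose a representative of $\delta_a$ for which $g$ is a $p$-weak
upper gradient. Taking its absolute value, we may assume $\delta_a\ge0$
everywhere. Passing to the weak ultralimit in
$d(a_k,b_k)\le d(u_k,a_k)+d(u_k,b_k)$ gives
\begin{equation}\label{tri}
d(\bar a,\bar b)\le\delta_a+\delta_b\qquad\text{a.e.}
\end{equation}

\medskip
\emph{Step 1: there is a countable set $\mS$ of bounded sequences with
$\inf_{a\in\mS}\delta_a=0$ a.e.}
For each $n\in\N$, partition $\Omega$, up to a null set, into finitely many
Borel sets $Q$ of positive measure and diameter at most $1/n$.
Lemma~\ref{lem:const} gives functions $h_k$ with $\|h_k\|_p\le CM/n$ and points
$a^Q_k\in Y$ with
\[
\int_Qd(u_k,a^Q_k)\,d\mu\le\int_Qh_k\,d\mu .
\]
Each sequence $a^Q=(a^Q_k)$ is bounded, because
$\mu(Q)\,d(a_k^Q,y_0)\le\int_Q(h_k+d(u_k,y_0))\,d\mu$. Let $\mS$ consist of all
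these sequences, for all $n$. Summing over the $n$th partition,
\[
\int_\Omega\inf_{a\in\mS}\delta_a\,d\mu\le\sum_Q\int_Q\delta_{a^Q}\,d\mu
=\ulim\sum_Q\int_Qd(u_k,a^Q_k)\,d\mu
\le\ulim\int_\Omega h_k\,d\mu\le\frac{CM}n .
\]
Let $n\to\infty$.

\medskip
\emph{Step 2: the map $u$.}
By Step 1 and \eqref{tri}, the set
\[
Z:=\Big\{x\in\Omega:\ \inf_{a\in\mS}\delta_a(x)=0,\ \
d(\bar a,\bar b)\le\delta_a(x)+\delta_b(x)\ \text{ for all }a,b\in\mS\Big\}
\]
has full measure. Enumerate $\mS$, and for $x\in Z$ let $w_n(x)=\bar b$, where $b$
is the first element of $\mS$ with $\delta_b(x)<1/n$. The maps $w_n$ are
measurable and countably valued, and $d(w_n,w_m)\le1/n+1/m$. So they converge on
$Z$ to a measurable, separably valued map $u$. Since
$d(w_n(x),\bar a)\le1/n+\delta_a(x)$, we have
\begin{equation}\label{ball}
d(u(x),\bar a)\le\delta_a(x)\qquad\text{for all }x\in Z,\ a\in\mS .
\end{equation}
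In particular $d(u,y_0)\in L^p(\Omega)$. Put $u=y_0$ outside $Z$.

\medskip
\emph{Step 3: $g$ is a $p$-weak upper gradient of $u$.}
By (F2), $p$-a.e.\ nonconstant curve $\gamma\colon[0,\ell]\to\Omega$,
parametrized by arc length, satisfies $\int_\gamma g\,ds<\infty$,
$\gamma(t)\in Z$ for a.e.\ $t$, and
\[
|\delta_a(\gamma(t_1))-\delta_a(\gamma(t_2))|\le\int_{t_1}^{t_2}g(\gamma(t))\,dt
\qquad\text{for all }a\in\mS,\ t_1\le t_2 .
\]
The functions $\delta_a\circ\gamma$ are thus equicontinuous, and so their infimum
is continuous too. Hence $\gamma^{-1}(Z)$ is closed. Being dense, it is all of
$[0,\ell]$. We may therefore use \eqref{ball} at both endpoints $x,x'$ of
$\gamma$:
\[
d(u(x),u(x'))\le\delta_a(x)+\delta_a(x')\le2\delta_a(x)+\int_\gamma g\,ds .
\]
Take the infimum over $a\in\mS$. This shows that $u\in N^{1,p}(\Omega,Y)$ and
$g_u\le g$ a.e.

\medskip
\emph{Step 4: the distance to $\phi$.}
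Let $y\in Y$. By \eqref{ball}, and by \eqref{tri} with $b$ the constant sequence
$y$, we have $d(u,y)\le2\delta_a+\wlim d(u_k,y)$ a.e., for every $a\in\mS$.
Taking the infimum over $a$ gives $d(u,y)\le\wlim d(u_k,y)$ a.e. Consequently
\[
d(u,\phi)\le\wlim d(u_k,\phi)+2d(\phi,y)\qquad\text{a.e.}
\]
Now take the infimum over $y$ in a countable set whose closure contains
$\phi(x)$ for a.e.\ $x$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Proposition~\ref{prop:trace}(i), $\phi$ has a trace, so $\phi$ is itself a
competitor and the infimum $m$ in the theorem is finite. If $\mH(\bx)=0$, any
constant map is a minimizer. Assume $\mH(\bx)>0$, and choose
$u_k\in N^{1,p}(\Omega,Y)$ with $Tu_k=T\phi$ and $E^p(u_k)\to m$.

The functions $f_k=d(u_k,\phi)$ have zero trace by the triangle inequality, and
$g_{f_k}\le g_{u_k}+g_\phi$. By Proposition~\ref{prop:trace}(ii) there is
$K<\infty$ such that
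\[
\|f_k\|_p\le K,\qquad\|A_rf_k\|_{L^p(\mH)}\le Kr^\alpha
\qquad\text{for all }k\in\N,\ r>0 .
\]
The first bound allows us to apply Proposition~\ref{prop:limit}. Let $u$ be the
resulting map. By \eqref{lsc} with $L$ the identity,
\[
E^p(u)\le\|\wlim g_{u_k}\|_p^p\le\ulim E^p(u_k)=m .
\]
By Lemma~\ref{lem:av} we may also use \eqref{lsc} with
$L=A_r\colon L^p(\Omega)\to L^p(\mH)$, which gives
\[
\|A_r(d(u,\phi))\|_{L^p(\mH)}\le\|A_r(\wlim f_k)\|_{L^p(\mH)}\le Kr^\alpha .
\]
So $d(u,\phi)$ has zero trace by Proposition~\ref{prop:trace}(iii). Since
$d(u,T\phi(z))\le d(u,\phi)+d(\phi,T\phi(z))$, it follows that $Tu(z)=T\phi(z)$
for $\mH$-a.e.\ $z$. Thus $u$ is a competitor and $E^p(u)=m$. \qed

\begin{rem}
The boundedness and convergence theorems for traces
\cite[Theorems~1.5 and~1.6]{GHWX} were not used, but they also follow from
Section~\ref{sec:trace}. Let $v,w\in N^{1,p}(\Omega,Y)$. The trace $Tv$ is
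separably valued, and it is measurable because
$d(Tv,y)=\lim_{r\to0}A_r(d(v,y))$. Lemma~\ref{lem:tel}, applied to $d(v,Tv(z))$
and $d(w,Tw(z))$, gives $d(Tv,Tw)\le A_r(d(v,w))+CI_rg_v+CI_rg_w$ at
$\mH$-a.e.\ point. Hence
\[
\|d(Tv,Tw)\|_{L^p(\mH)}\le Cr^{-\theta/p}\|d(v,w)\|_p
+Cr^\alpha\big(\|g_v\|_p+\|g_w\|_p\big).
\]
With $w$ constant and $r=1$ this is the boundedness of $T$. If $w_i\to v$ in
$L^p(\Omega,Y)$ with bounded energies, letting $i\to\infty$ and then $r\to0$
shows that $Tw_i\to Tv$ in $L^p(\bx,Y)$.
\end{rem}

\end{document}
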